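\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\NI}{\mathtt{NI}}
\newcommand{\Nd}{\mathtt{NI}^{2}}
\newcommand{\Nf}{\mathtt{NI}^{2\dagger}}
\newcommand{\Nm}{\mathtt{NM}^{2\dagger}}
\newcommand{\imp}{\mathbin{\supset}}
\newcommand{\im}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{\langle #1\rangle}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\op}[1]{\mathsf{#1}}
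\newcommand{\BB}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}

\title{The maximality of natural deduction\\ \Large Identity of proofs in second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In intuitionistic propositional logic the usual conversions generate the greatest consistent identity of proofs, and this relation is decidable. With propositional quantifiers the picture seems to break down: naturality conditions can be added consistently, and the greatest consistent theory of System F is undecidable.

We show that maximality and decidability both return when identities are required to survive the relativization of quantifiers. Among the consistent theories with this property there is a greatest one. For System F it is $\beta\eta$-equivalence. With primitive disjunction, conjunction and existential quantification, it is the equivalence generated by $\beta$, $\eta$ and the general permutations. When absurdity is added, it is the same equivalence computed under the assumption of excluded middle. The greatest theory is decidable in all three cases, although in the last one the equivalence without excluded middle is not.
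\end{abstract}

\paragraph{Keywords} second-order logic, identity of proofs, maximality, relativization, permutative conversions, naturality condition, decidability.

\section{Introduction}

Prawitz proposed that two natural deduction derivations represent the same proof when they are related by the conversions used in normalization \cite{Prawitz}. A central mathematical argument for this proposal is \emph{maximality}: nothing more can be identified without identifying all derivations of the same conclusion from the same assumptions \cite{Dosen}. For implication this is Statman's typical ambiguity theorem \cite{Statman} (see also \cite{DP}). For the whole of intuitionistic propositional logic (henceforth $\NI$), with general permutative conversions, the question was raised by Simpson \cite{Simpson} and settled by Scherer \cite{Scherer}, who also proved the equivalence decidable.

\paragraph{The maximality problem}
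In second-order logic the argument appears to fail. The $\beta\eta$-theory of System F (here $\Nd$) has proper consistent extensions. One of them is given by the $\varepsilon$-conversions, which express naturality conditions. Tranchini, Pistone and Petrolo used them to make the Russell-Prawitz translation (RP-translation) of $\NI$ into $\Nd$ preserve identity of proofs \cite{TPP}, and to explain the translations into atomic polymorphism \cite{PTP,FF}.

In \cite{PTP} they suggest that $\beta\eta\varepsilon$ may be maximal for the fragment of $\Nd$ whose quantifiers encode propositional connectives. Pistone and Tranchini later showed that a larger fragment is equivalent to $\NI$ modulo naturality, so that Scherer's results apply to it \cite{Yoneda}. These are fragments from which the quantifiers can be eliminated. The whole of $\Nd$ does have a greatest consistent theory \cite{MS}, but that theory is undecidable (see \cite{PTat}). Since its complement is recursively enumerable, no effective list of conversions generates it. What, then, singles out an identity of proofs for second-order logic?

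\paragraph{Naturality vs relativization}
The propositional theorems concern identities that are \emph{schematic}, in that they remain valid when formulas are substituted for variables. Substitution reinterprets free variables only. The corresponding operation on bound variables is \emph{relativization}: one replaces $\forall X.A$ by $\forall X.D(X)\imp A$, where the property $D$ is provably preserved by the logical operations. We call a theory \emph{stable} if its identities are preserved by this operation.

The usual conversions are stable, and naturality is not. For $x:\forall X.X\imp X$ and $y:X$, the $\varepsilon$-conversions give $xXy=y$. Relativizing to $D(X)=X$ turns this into $xXdy=y$, with $x:\forall X.X\imp X\imp X$ and $d:X$. If $x$ is the first projection, we get $d=y$.

\paragraph{The greatest stable theory}
We show that every addition to $\beta\eta$ suffers the same fate, and we determine the greatest consistent stable theory when all connectives and both quantifiers are primitive (Theorem~\ref{main}). Without $\bot$, it is generated by the usual conversions and the general permutations. With $\bot$, exactly one thing must be added: excluded middle may be used in showing that two derivations are equal. Both theories are decidable. By contrast, in the presence of $\bot$ the usual conversions alone generate an undecidable relation (Proposition~\ref{undec}). To our knowledge, neither maximality nor these decidability results were previously available for second-order logic.

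\paragraph{Goals and plan of the paper}
Our method is a translation in the direction opposite to the RP-translation, from second-order derivations to propositional ones. Section~\ref{systems} introduces the systems and states the theorem. In Section~\ref{images} we associate propositional \emph{images} with each normal derivation, and we construct a relativization that computes them. Derivations with different images can therefore be separated. In Section~\ref{codes} we prove that derivations with the same images are equal. Section~\ref{maximality} draws the consequences, and Section~\ref{conclusion} discusses related work. We use $\lambda$-notation throughout, and the longer proofs are in the appendix.

\section{Second-order derivations and their relativizations}\label{systems}

\subsection{Positive connectives}

Formulas are given by the grammar
$$A,B::=X\mid A\imp B\mid\forall X.A\mid\dagger\ls{\vec Y_k.\vec A_k}_{k\in K}$$
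where $K$ is finite and the variables $\vec Y_k$ are bound in the list $\vec A_k=\ls{A_{kj}}_j$. A formula $P$ of the last form is called \emph{positive}, and is read $\bigvee_k\exists\vec Y_k\bigwedge_j A_{kj}$. When the lists $\vec Y_k$ are empty we get the polynomial connectives of \cite{PTP}. The connectives $\bot$ (with $K=\emptyset$), $\top$, $\wedge$, $\vee$ and the quantifier $\exists$ are special cases. For a finite set $S$, we write $\underline S$ for the positive formula with one premise-free introduction rule for each element of $S$.

Terms are typed \`a la Church, though we omit most annotations. Contexts declare both propositional and term variables. To the rules of $\Nd$ we add
$$\frac{\Gamma\vdash\vec t:\vec A_k[\vec B/\vec Y_k]}{\Gamma\vdash\iota_k(\vec B,\vec t\,):P}
\qquad\qquad
\frac{\Gamma\vdash t:P\qquad\ls{\Gamma,\vec Y_k,\vec y_k:\vec A_k\vdash s_k:C}_{k\in K}}{\Gamma\vdash\delta(t,\ls{\vec Y_k\vec y_k.s_k}_k):C}$$
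where $C$ is a formula over $\Gamma$. We abbreviate $\vec Y_k\vec y_k$ as $\vec z_k$. This system is called $\Nf$. Its \emph{minimal} subsystem $\Nm$ is obtained by requiring $K\neq\emptyset$ in all formulas. In both, quantifiers may be instantiated with arbitrary formulas of the system.

In each system, $\Gamma\vdash t\simeq u$ is the congruence generated by the well-typed instances of:
\begin{align*}
(\beta)\quad&(\lambda x.t)u\simeq t[u/x]\qquad(\Lambda X.t)B\simeq t[B/X]\\
&\delta(\iota_k(\vec B,\vec t\,),\ls{\vec z_k.s_k}_k)\simeq s_k[\vec B,\vec t/\vec z_k]\\
(\eta)\quad&\lambda x.tx\simeq t\qquad\Lambda X.tX\simeq t\qquad(x,X\text{ not free in }t)\\
(\eta^+)\quad&\delta(t,\ls{\vec z_k.u[\iota_k(\vec z_k)/x]}_k)\simeq u[t/x]\qquad(\vec z_k\text{ fresh}).
\end{align*}
By $\eta^+$, two terms with a free variable $x:P$ are equivalent as soon as they become so under each substitution $[\iota_k(\vec z_k)/x]$. This gives the general permutations, and a law for repeated major premises:
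\begin{align}
u[\delta(t,\ls{\vec z_k.s_k}_k)/x]&\simeq\delta(t,\ls{\vec z_k.u[s_k/x]}_k)\label{perm}\\
\delta(t,\ls{\vec z_k.s_k[t/x]}_k)&\simeq\delta(t,\ls{\vec z_k.s_k[\iota_k(\vec z_k)/x]}_k).\label{rep}
\end{align}
It also shows that, in a context from which $\bot$ is derivable, all terms of the same type are equivalent.

\begin{definition}[Normal terms]
A \emph{neutral} term $n$ is a variable applied to a list of formulas and normal terms. A term is \emph{normal} if it has one of the following forms, where $v$, $\vec v$ and the $v_k$ are normal: $\lambda x.v$; $\Lambda X.v$; $\iota_k(\vec B,\vec v)$; a neutral term of atomic type; $\delta(n,\ls{\vec z_k.v_k}_k)$ of atomic or positive type.
\end{definition}

\begin{proposition}\label{nf}
For every term one can compute an equivalent normal term.
\end{proposition}
\begin{proof} See Appendix~\ref{appnf}. \end{proof}

Normal terms are far from unique, since eliminations can be permuted, repeated or inserted vacuously. We also need the following standard fact.

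\begin{fact}\label{canon}
Every closed term of type $\underline S$ $\beta$-reduces to a constructor, and $\simeq$ does not identify distinct constructors in the empty context.
\end{fact}
\begin{proof}
The RP-translation, which sends $P$ to $\forall Z.\ls{\forall\vec Y_k.\vec A_k\imp Z}_k\imp Z$, maps each $\beta$-step to at least one $\beta$-step. So $\beta$-reduction terminates \cite{GLT}, and a closed $\beta$-normal term is an introduction. The second claim holds in the model of Appendix~\ref{appundec}.
\end{proof}

\subsection{Stable theories}

The next definitions apply separately to each of $\Nd$, $\Nm$ and $\Nf$.

A \emph{theory} is an equivalence relation $\Gamma\vdash t\approx u$ between terms with the same context and type, which contains $\beta$ and is closed under the term constructors, weakening and substitution. It is \emph{consistent} if it does not identify, in the empty context, the two booleans $\op{tt}$ and $\op{ff}$. These are the constructors of a two-element $\underline S$, or their RP-translations in $\Nd$. An inconsistent theory identifies all terms with the same context and type.

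Let $D(X)$ be a finite list of formulas with no free variable other than $X$. We put
\begin{gather*}
X^\circ=X\qquad(A\imp B)^\circ=A^\circ\imp B^\circ\qquad(\forall X.A)^\circ=\forall X.D(X)\imp A^\circ\\
(\dagger\ls{\vec Y_k.\vec A_k}_k)^\circ=\dagger\ls{\vec Y_k.D(\vec Y_k),\vec A_k^{\,\circ}}_k
\end{gather*}
where an implication from a list is iterated. The context $\Gamma^\circ$ is obtained by relativizing the formulas of $\Gamma$ and declaring new variables $x_X:D(X)$ after each $X$.

\begin{definition}[Relativization]
A \emph{relativization} consists of such a list $D(X)$ and, for every formula $A$, of terms $d_A:D(A^\circ)$ depending only on the $X$ and $x_X$ with $X$ free in $A$, such that
$$d_X\simeq x_X\qquad\qquad d_{A[B/X]}\simeq d_A[B^\circ/X,\,d_B/x_X].$$
It sends $\Gamma\vdash t:A$ to the term $\Gamma^\circ\vdash t^\circ:A^\circ$ obtained by binding $x_X$ wherever $X$ is bound, and supplying $d_B$ wherever $B$ is supplied as a witness. Thus $(\Lambda X.t)^\circ=\Lambda X.\lambda x_X.t^\circ$ and $(tB)^\circ=t^\circ B^\circ d_B$, and similarly for $\delta$ and $\iota_k$.

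A theory is \emph{stable} if $\Gamma\vdash t\approx u$ implies $\Gamma^\circ\vdash t^\circ\approx u^\circ$ for every relativization.
\end{definition}

\begin{remark}
The relativization of $\Nd$ used in the introduction has $D(X)=X$, $d_{A\imp B}=\lambda x.d_B$ and $d_{\forall X.A}=\Lambda X.\lambda x_X.d_A$.
\end{remark}

\begin{fact}\label{stable}
The theory $\simeq$ is stable.
\end{fact}
\begin{proof}
By induction on $t$ we have $(t[u/x])^\circ=t^\circ[u^\circ/x]$ and $(t[B/X])^\circ\simeq t^\circ[B^\circ/X,d_B/x_X]$. Together with $d_X\simeq x_X$, this turns each conversion into conversions of the same kind.
\end{proof}

\begin{definition}
Let $\op{EM}=\forall X.X\vee\neg X$, where $\neg X$ is $X\imp\bot$. In $\Nf$ we write $\Gamma\vdash t\simeq_c u$ when $\Gamma,\ee:\op{EM}\vdash t\simeq u$ for a fresh variable $\ee$. In $\Nm$ we let $\simeq_c$ be $\simeq$.
\end{definition}

The variable $\ee$ does not occur in $t$ or $u$. It may occur only in the terms through which one is converted into the other.

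\begin{theorem}\label{main}
Each of the three systems has a greatest consistent stable theory, and this theory is decidable. It is:
\begin{enumerate}
\item $\beta\eta$-equivalence for $\Nd$;
\item the equivalence $\simeq$ for $\Nm$;
\item the equivalence $\simeq_c$ for $\Nf$.
\end{enumerate}
\end{theorem}

\section{Propositional images via relativization}\label{images}

\subsection{The images of a normal derivation}

We treat $\Nf$ and $\Nm$ together, putting $\BB=\{0,1\}$ for the former and $\BB=\{1\}$ for the latter. An \emph{assignment} $\tau$ gives each propositional variable a value in $\BB$. It makes each formula \emph{true} or \emph{false} by the classical truth tables, with quantifiers ranging over $\BB$. Derivations preserve truth. In $\Nm$ every formula is true, and all clauses below about false formulas are to be ignored.

An \emph{option} of a positive formula $P$ is a pair $\kappa=(k,\vec b)$ such that all of $\vec A_k$ are true when the variables $\vec Y_k$ get the values $\vec b$. Thus $P$ is true iff it has an option.

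Fix a new propositional variable $O$ and the following new term variables, called \emph{operations}:
\begin{itemize}
\item $\op{lam}:(O\imp O)\imp O$, where $\op{lam}\,z.e$ stands for $\op{lam}(\lambda z.e)$;
\item $\op{sel}_S:O\imp\underline S$, for each finite non-empty set $S$ of options;
\item countably many \emph{symbols} $f:O\imp\dots\imp O$ of each arity. The symbols named below are all distinct, and each set $S$ is itself used as a unary symbol.
\end{itemize}
The \emph{$O$-terms} are the propositional derivations of $O$ given by
$$e::=z\mid f(\vec e\,)\mid\op{lam}\,z.e\mid\op{split}_S(e;\ls{\vec z_\kappa.e_\kappa}_{\kappa\in S})$$
where the variables $z$ have type $O$, and the last form abbreviates
$$\delta\big(\op{sel}_S\,e,\ls{e_\kappa[\op{out}_{\kappa,i}(S(e))/z_{\kappa,i}]_i}_{\kappa\in S}\big).$$
We also use this abbreviation when the branches have a type other than $O$.

With each variable $x$ or $X$ of the second-order system we associate a variable $\hat x$ or $\hat X$ of type $O$. The image of a formula records its syntax:
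$$\im X=\hat X\qquad\im{A\imp B}=\op{imp}(\im A,\im B)\qquad\im{\forall X.A}=\op{forall}(\op{lam}\,\hat X.\im A).$$
The image of $P$ is a symbol, determined by $K$ and the lengths of the lists in $P$, applied to the terms $\im{A_{kj}}$. In each of these, the variables $\hat Y$ with $Y$ in $\vec Y_k$ are bound by $\op{lam}$.

\begin{definition}[Images]
Let $\Gamma\vdash v:A$ be normal or neutral, and let $\tau$ make the assumptions in $\Gamma$ true. The $O$-term $\im v^\tau$ is defined as follows, where superscripts indicate only extensions of $\tau$:
\begin{gather*}
\im x=\hat x\qquad\im{nv}=\op{app}(\im n,\im v)\qquad\im{nB}=\op{app}(\im n,\im B)\\
\im{\lambda x^B.v}=\begin{cases}\op{lam}\,\hat x.\im v&\text{if $B$ is true}\\ \op{nil}&\text{if $B$ is false}\end{cases}
\qquad\im{\Lambda X.v}=\op{all}\ls{\op{lam}\,\hat X.\im v^{X\mapsto b}}_{b\in\BB}\\
\im{\iota_k(\vec B,\vec v)}=\op{in}_k(\im{\vec B},\im{\vec v})\\
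\im{\delta(n,\ls{\vec z_k.v_k}_k)}=\op{split}_S\big(\im n;\ls{\hat{\vec z}_k.\im{v_k}^{\vec Y_k\mapsto\vec b}}_{(k,\vec b)\in S}\big).
\end{gather*}
In the last clause $S$ is the set of options of the type of $n$.
\end{definition}

The recursion only visits subterms whose assumptions are true, so $S$ is never empty.

\subsection{A relativization that computes images}\label{dict}

We first construct a relativization in which $O$ and the operations occur as parameters. Let $D(X)$ be the positive formula with one introduction rule for each $b\in\BB$, the lists of premises being
$$D_1(X)=(O,\ O\imp X,\ X\imp O)\qquad\qquad D_0(X)=(O,\ \neg X).$$
We write $\op{case}\,X\,\ls{t_b}_b$ for the elimination of $x_X$ which binds variables named $\hat X,\up_X,\dn_X$ in $t_1$, and $\hat X,r_X$ in $t_0$. For a list $\vec X$, these eliminations are nested.

The \emph{test substitution} $\theta_X^1$ replaces $X$ by $O$, both $\up_X$ and $\dn_X$ by the identity, and $x_X$ by $\iota_1(\hat X,\op{id},\op{id})$. Similarly $\theta_X^0$ replaces $X$ by $\bot$, $r_X$ by the identity, and $x_X$ by $\iota_0(\hat X,\op{id})$.

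Given an assignment, we now define terms $\up_A:O\imp A^\circ$ and $\dn_A:A^\circ\imp O$ when $A$ is true, and a refutation $r_A:\neg A^\circ$ when $A$ is false. For a variable they are the variables just introduced. In the other clauses, a component indexed by $b$ or $\vec b$ is computed with the assignment extended accordingly.

\begin{itemize}
\item Let $A\imp B$ be true. If $A$ is true, we put
$$\up o=\lambda x.\up_B(\op{app}(o,\dn_Ax))\qquad\dn h=\op{lam}\,\hat x.\dn_B(h(\up_A\hat x)).$$
If $A$ is false, we put $\up o=\lambda x.\delta(r_Ax,\ls{})$ and $\dn h=\op{nil}$.
\item Let $\forall X.A$ be true. We put
\begin{align*}
\up o&=\Lambda X.\lambda x_X.\op{case}\,X\,\ls{\up_A(\op{app}(o,\hat X))}_b\\
\dn h&=\op{all}\ls{\op{lam}\,\hat X.(\dn_A(hXx_X))\theta^b_X}_b.
\end{align*}
\item Let $P$ be true, with set of options $S$. We put
\begin{align*}
\up o&=\op{split}_S\big(o;\ls{\hat{\vec z}_k.\iota_k(\vec Y_k,x_{\vec Y_k},\ls{\up_{A_{kj}}\hat y_{kj}}_j)\theta_{\vec Y_k}^{\vec b}}_{(k,\vec b)\in S}\big)\\
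\dn h&=\delta\big(h,\ls{\vec Y_k\,x_{\vec Y_k}\,\vec y_k.\op{case}\,\vec Y_k\,\ls{w_{k,\vec b}}_{\vec b}}_k\big).
\end{align*}
Here $w_{k,\vec b}=\op{in}_k(\hat{\vec Y}_k,\ls{\dn_{A_{kj}}y_{kj}}_j)$ if $(k,\vec b)\in S$. Otherwise some $A_{kj}$ is false, and $w_{k,\vec b}$ is obtained from $r_{A_{kj}}y_{kj}$ by $\bot$-elimination.
\item A false $A\imp B$ is refuted by $\lambda h.r_B(h(\up_A\op{nil}))$. A false $\forall X.A$ is refuted by $\lambda h.(r_A(hXx_X))\theta_X^b[\op{nil}/\hat X]$, where $b$ makes $A$ false. A false $P$ is refuted as in the clause for $\dn_P$, with $S=\emptyset$.
\end{itemize}
Any two refutations of a formula are equivalent, so the choices made here do not matter. Finally, let $d_A^\tau$ be $\iota_1(\im A,\up_A,\dn_A)$ or $\iota_0(\im A,r_A)$, according to the value of $A$ under $\tau$. If $\vec X$ lists the free variables of $A$, we put $d_A=\op{case}\,\vec X\,\ls{d_A^\tau}_\tau$.

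\begin{proposition}\label{compute}
The terms $d_A$ satisfy the two equations required of a relativization. Moreover, let $\Gamma\vdash v:A$ be normal and let $\tau$ make $\Gamma$ true. Let $\sigma$ first replace each $x:B$ in $\Gamma$ by $\up_B\hat x$, and then apply $\theta_X^{\tau(X)}$ for each $X$ in $\Gamma$. Then
$$(\dn_Av^\circ)\sigma\simeq\im v^\tau.$$
\end{proposition}
\begin{proof} See Appendix~\ref{appcompute}. \end{proof}

We can now use the propositional theorem.

\begin{fact}[Scherer \cite{Scherer}]\label{scherer}
The equivalence $\simeq$ of $\NI$ is decidable. Two inequivalent derivations of $\NI$ have different values under some interpretation of the propositional variables as finite sets, and of the assumptions as elements of the corresponding sets.
\end{fact}

\begin{proposition}[Separation]\label{separate}
Let $\Gamma\vdash t,u:A$ be equivalent to normal terms $v,v'$. Suppose that $\im v^\tau\not\simeq\im{v'}^\tau$ in $\NI$, for some $\tau$ making $\Gamma$ true. Then there are a relativization, a substitution $\sigma'$ of closed formulas and terms for the variables of $\Gamma^\circ$, and a closed term $q$, such that $q(t^\circ\sigma')$ $\beta$-reduces to $\op{tt}$ and $q(u^\circ\sigma')$ to $\op{ff}$.
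\end{proposition}
\begin{proof}
Take an interpretation separating the two images, and let $I$ be the finite non-empty set interpreting $O$. Operations that occur in neither image are interpreted arbitrarily. Replace $O$ by $\underline I$, and replace the operations and the free variables $\hat x,\hat X$ by closed terms denoting their values. Such terms exist by case analysis; the one for $\op{lam}$ evaluates its argument at every constructor.

After this replacement $D$ and the $d_A$ form a relativization, and the two images are equivalent to distinct constructors of $\underline I$. By Fact~\ref{stable} and Proposition~\ref{compute}, so are $(\dn_At^\circ)\sigma$ and $(\dn_Au^\circ)\sigma$. Let $\sigma'$ be the resulting instance of $\sigma$, and let $q$ be the instance of $\dn_A\sigma$ followed by a suitable case analysis. Fact~\ref{canon} gives the $\beta$-reductions.
\end{proof}

\section{Recovering derivations from their images}\label{codes}

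The converse of Proposition~\ref{separate} needs a different argument. Images forget types, so a chain of conversions between two images may pass through terms that correspond to no second-order derivation. We therefore assign a canonical object to each $O$-term, and read only these objects back.

\subsection{Codes}

\begin{definition}[Codes]
Fix a countably infinite set of \emph{names} $a,a',\dots$ A \emph{code} is a name, an expression $f(\vec m)$ where $f$ is a symbol and $\vec m$ are codes, or an \emph{abstraction} $[a]F$, where $F$ is a table all of whose guards contain $a$ free. Here:
\begin{itemize}
\item a \emph{guard} is a code $g=S(m)$, and its options are the elements of $S$;
\item a \emph{table} is a finite set of guards together with a function which assigns a code to each choice of options for them, and which really depends on each of them.
\end{itemize}
The immediate subcodes of $[a]F$ are the guards and the values of $F$. The name $a$ is bound in $[a]F$, and codes are identified up to renaming of bound names. ``Contains $a$'' will mean ``contains $a$ free''.
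\end{definition}

A \emph{valuation} $\omega$ chooses an option for every guard. Valuations form a product of finite sets, hence a compact space. A function from valuations to codes that depends on finitely many guards is given by exactly one table, and we identify the two. We write $\omega\lhd_a\omega'$ for the valuation which agrees with $\omega'$ on the guards containing $a$, and with $\omega$ elsewhere.

Let $\rho$ assign codes to the free variables $z$ of an $O$-term $e$. The code $\sem e\rho\,\omega$ is defined by:
\begin{itemize}
\item $\sem z\rho\,\omega=\rho(z)$ and $\sem{f(\vec e\,)}\rho\,\omega=f(\sem{\vec e\,}\rho\,\omega)$;
\item $\sem{\op{split}_S(e;\ls{\vec z_\kappa.e_\kappa}_\kappa)}\rho\,\omega=\sem{e_\kappa}\rho[z_{\kappa,i}\mapsto\op{out}_{\kappa,i}(g)]_i\,\omega$, where $g=S(\sem e\rho\,\omega)$ and $\kappa=\omega(g)$;
\item $\sem{\op{lam}\,z.e}\rho\,\omega=[a]F$, where $a$ is fresh for $\rho$ and $F(\omega')=\sem e\rho[z\mapsto a]\,(\omega\lhd_a\omega')$.
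\end{itemize}
Three properties are checked by induction along with this definition. The function $\sem e\rho$ depends on finitely many guards. These guards and its values contain only names contained in $\rho$. The construction commutes with permutations of names. Hence in the last clause $F$ is a table, and $[a]F$ does not depend on the choice of $a$.

\begin{proposition}\label{invariant}
If $e\simeq e'$ in $\NI$, then $\sem e\rho\,\omega=\sem{e'}\rho\,\omega$ for all $\rho$ and $\omega$.
\end{proposition}
\begin{proof}
For an abstraction $m$ and a name $a$ not contained in it, write $m=[a]F_m^a$. Call $\omega$ \emph{generic} if, for any two distinct abstractions $m,m'$, we have $F_m^a(\omega)\neq F_{m'}^a(\omega)$ for infinitely many $a$.

Any choice of options for finitely many guards extends to a generic valuation. Indeed, enumerate the pairs $m\neq m'$, each infinitely often. At each stage pick a name $a$ contained neither in $m,m'$ nor in the finitely many guards treated so far. The tables $F_m^a$ and $F_{m'}^a$ differ, and all their guards contain $a$, so we can choose options for these guards which give different values. Since the two sides of the claim depend on finitely many guards, we may assume that $\omega$ is generic.

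Now interpret $\NI$ in sets, taking for $O$ the set of codes. Each symbol denotes the corresponding constructor of codes, and $\op{sel}_S$ sends $m$ to $\omega(S(m))$. The operation $\op{lam}$ sends a function $\varphi$ to the abstraction $m$ such that $\varphi(a)=F_m^a(\omega)$ for all but finitely many names $a$. By genericity there is at most one such $m$; if there is none, the value is $\op{nil}$.

By induction, the value of any $O$-term $e$ in this interpretation is $\sem e\rho\,\omega$. In the case of $\op{lam}$ this follows from $\omega\lhd_a\omega=\omega$. Equivalent derivations have the same value in sets, and the claim follows.
\end{proof}

\subsection{Reading codes back}

Codes decide which eliminations are the same. Two eliminations have the same guard exactly when their major premises have the same code, and they then share their eigenvariables $\op{out}_{\kappa,i}(g)$. Moreover, a guard stays under an abstraction only if it contains the bound name. A well-typed code can thus be read back as a derivation, and the original derivation can be converted into it.

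\begin{proposition}\label{complete}
Let $\Gamma\vdash v,v':A$ be normal. If $\im v^\tau\simeq\im{v'}^\tau$ in $\NI$ for every $\tau$ making $\Gamma$ true, then $\Gamma\vdash v\simeq_cv'$.
\end{proposition}
\begin{proof} See Appendix~\ref{appcomplete}. \end{proof}

\section{Maximality vs naturality}\label{maximality}

\subsection{The systems with positive connectives}

\begin{proof}[Proof of Theorem~\ref{main}, points 2 and 3]
Since $\op{EM}$ is closed, $\simeq_c$ is a theory. In $\Nm$ it is consistent and stable by Facts~\ref{canon} and~\ref{stable}. In $\Nf$ it is stable by Fact~\ref{stable}, because $\op{EM}^\circ=\forall X.D(X)\imp X\vee\neg X$ follows from $\op{EM}$.

For consistency in $\Nf$, suppose $\ee:\op{EM}\vdash\op{tt}\simeq\op{ff}$. Apply the relativization of Section~\ref{dict}, with $O$ replaced by $\top$ and the operations by constant functions. Then $\op{EM}^\circ$ has a closed derivation, by eliminating $x_X$. Substituting it for $\ee$ contradicts Fact~\ref{canon}.

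Now let $t,u$ be equivalent to normal terms $v,v'$, and consider the statements:
\begin{enumerate}
\item[(a)] $t\simeq_cu$;
\item[(b)] $t\approx u$ for some consistent stable theory $\approx$;
\item[(c)] $\im v^\tau\simeq\im{v'}^\tau$ in $\NI$, for every $\tau$ making the context true.
\end{enumerate}
We have just shown that (a) implies (b). Proposition~\ref{separate} shows that (b) implies (c), and Proposition~\ref{complete} that (c) implies (a). So $\simeq_c$ is the greatest consistent stable theory. There are finitely many $\tau$, so (c) is decidable by Proposition~\ref{nf} and Fact~\ref{scherer}.
\end{proof}

\subsection{System F and the $\varepsilon$-conversions}

\begin{proof}[Proof of Theorem~\ref{main}, point 1]
The theory $\beta\eta$ is consistent, stable and decidable. Let $t,u$ be inequivalent terms of $\Nd$, with long normal forms $v\neq v'$, and take $\BB=\{1\}$. The images contain no $\op{split}$, so their codes reproduce $v$ and $v'$. By Proposition~\ref{invariant} the images are inequivalent.

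Repeat the construction of Section~\ref{dict} with the list $D_1(X)$ in place of the formula $D(X)$, omitting $\op{case}$. For a formula $A$ of $\Nd$, the terms $d_A=(\im A,\up_A,\dn_A)$ are then terms of $\Nd$. They commute with substitution literally, and the proof of Proposition~\ref{compute} uses only $\beta$.

Instantiate the parameters with the RP-translations of the closed formula and terms chosen in Proposition~\ref{separate}. The RP-translation preserves $\beta$, so we obtain, within $\Nd$, terms $q(t^\circ\sigma')$ and $q(u^\circ\sigma')$ that are $\beta\eta$-equivalent to $\op{tt}$ and $\op{ff}$. They $\beta$-reduce to them, as these are the only closed $\beta$-normal terms of their type. So a stable theory identifying $t$ and $u$ is inconsistent.
\end{proof}

The RP-translation does not preserve identity of proofs modulo $\beta\eta$ \cite{TPP,PTP}. Hence the instability of the $\varepsilon$-conversions cannot be repaired by a better choice of equations:

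\begin{corollary}
No consistent stable theory of $\Nd$ identifies the RP-translations of all equivalent derivations of $\NI$.
\end{corollary}

\subsection{The role of excluded middle}

For propositional derivations, $\ee$ makes no difference. Two of them that are inequivalent in $\NI$ are separated by a closed instance and context \cite{Scherer}, so the consistent theory $\simeq_c$ cannot identify them. With quantifiers the situation changes, because a classically false formula need not be intuitionistically refutable.

\begin{proposition}\label{undec}
In $\Nf$, for every closed formula $C$, we have $h:\neg C\vdash\op{tt}\simeq\op{ff}$ iff $\bot$ is derivable from $\neg C$. This property of $C$ is undecidable. Hence $\simeq$ is undecidable, and strictly smaller than $\simeq_c$.
\end{proposition}
\begin{proof} See Appendix~\ref{appundec}. \end{proof}

\section{Concluding remarks}\label{conclusion}

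\subsection{Summary of the results}

The maximality argument for Prawitz's criterion extends to second-order logic, provided identities are required to be schematic in the range of the quantifiers as well as in the free variables. In minimal logic it selects exactly the usual conversions with general permutations. In intuitionistic logic it selects a larger theory, and passing to that theory restores decidability. Naturality conditions lie outside these theories, since they depend on the quantifiers being unrestricted.

\subsection{Related and further work}

Equality for sums without the empty type was first decided by Ghani \cite{Ghani}, with later proofs in \cite{ADHS,BDF,Lindley}. These results and Scherer's concern simple types. We use Scherer's theorem, and give no new proof of it.

The terms $\up$ and $\dn$ are the reflection and reification maps of normalization by evaluation and type-directed partial evaluation \cite{BS,Danvy}. Equipping type variables with such maps is the idea behind the treatment of polymorphism in \cite{AHS}. Given the notion of stability, point 1 of Theorem~\ref{main} follows quickly from these ideas; most of our work concerns points 2 and 3. Tables of guards that depend on the bound variable adapt the normal forms of \cite{ADHS}. Reasoning under hypotheses $t=\iota_k(\vec z_k)$ comes from \cite{FS,ADHS,BDF}.

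We have not treated quantifiers of higher order. Nor do we provide a reduction theory: our procedure decides $\simeq_c$ by comparing images, and we leave open whether a useful rewriting system presents it.

\appendix

\section{Proof of Proposition~\ref{nf}}\label{appnf}

We use Girard's method \cite{GLT}. Terms are taken together with their contexts, which range over the extensions of a given one. A \emph{candidate} for $A$ is a set of terms of type $A$ which:
\begin{enumerate}
\item[(i)] is closed under $\simeq$ and weakening;
\item[(ii)] contains $\delta(n,\ls{\vec z_k.s_k}_k)$ whenever $n$ is neutral and it contains each $s_k$, for all fresh choices of $\vec z_k$;
\item[(iii)] contains the neutral terms;
\item[(iv)] contains only terms equivalent to normal terms.
\end{enumerate}
For a variable $X$, the terms equivalent to normal terms form a candidate $N_X$.

Given a formula and a candidate for each free variable, define a set $R_A$ as follows. For a variable it is the given candidate. We put $t\in R_{A\imp B}$ if $tu\in R_B$ for all $u\in R_A$, in all larger contexts. We put $t\in R_{\forall X.A}$ if $tB\in R_A$ whenever $X$ is assigned a formula $B$ and a candidate for it, again in all larger contexts. Finally $R_P$ is the least set satisfying (i) and (ii) that contains $\iota_k(\vec B,\vec t\,)$ whenever $t_j\in R_{A_{kj}}$ for all $j$, for some choice of candidates for $\vec B$.

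By induction each $R_A$ is a candidate. For $\imp$ and $\forall$, (ii) follows by permuting the application with \eqref{perm}; (iii) follows by replacing the argument with a normal term; and (iv) follows by applying to a fresh variable and using $\eta$. For $P$, (iii) follows from $n\simeq\delta(n,\ls{\vec z_k.\iota_k(\vec z_k)}_k)$, using the candidates $N_Y$; and (iv) is proved by induction on the generation of $R_P$.

The usual induction on typing derivations shows that a term of type $A$ lies in $R_A$ when its variables are replaced by members of the corresponding sets. For $\delta(t,\ls{\vec z_k.s_k}_k):C$ one argues by a side induction on the generation of $t\in R_P$. A constructor is handled by $\beta$ and the hypothesis on $s_k$. An instance of (ii) is handled by \eqref{perm} and (ii) for $R_C$.

Taking the identity substitution and the candidates $N_X$, every term is equivalent to a normal one. It can be found by enumerating the derivable equations.\qed

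\section{Proof of Proposition~\ref{compute}}\label{appcompute}

The term $d_X$ is the $\eta^+$-expansion of $x_X$. Truth values, options and images of formulas commute with substitution. By induction on $A$ we therefore get:
\begin{quote}
$(*)$ The components of $d^\tau_{A[B/X]}$ are equivalent to those of $d_A^{\tau,X\mapsto b}$, where $b$ is the value of $B$, after replacing $X$ by $B^\circ$ and the components of $d_X^{X\mapsto b}$ by those of $d_B^\tau$.
\end{quote}
By $\eta^+$, it suffices to check $d_{A[B/X]}\simeq d_A[B^\circ/X,d_B/x_X]$ after replacing each free $x_Z$ by a constructor applied to variables. After $\beta$-reduction this is $(*)$.

For the second claim, note that $d_B\sigma\simeq d_B^\tau\sigma$ for every formula $B$ over $\Gamma$, and that $\sigma$ leaves images unchanged. We prove by simultaneous induction that
$$(\dn_Av^\circ)\sigma\simeq\im v\qquad\text{and}\qquad n^\circ\sigma\simeq(\up_A\im n)\sigma$$
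for normal $v:A$ and neutral $n:A$.
\begin{itemize}
\item For a variable, this is the definition of $\sigma$.
\item For $nv$, the type of $v$ is true. The clause for $\up$ at an implication and the two induction hypotheses give the claim.
\item For $nB$, the $\op{case}$ in the clause for $\up$ at $\forall X.A$ is applied to $d_B^\tau\sigma$. By $(*)$ the result is $(\up_{A[B/X]}\op{app}(\im n,\im B))\sigma$.
\item For a neutral term of atomic type $X$, viewed as normal, $X$ is true and both $\up_X\sigma$ and $\dn_X\sigma$ are the identity.
\item For $\lambda x^B.v$ with $B$ false, both sides are $\op{nil}$. With $B$ true, $\dn$ substitutes $\up_B\hat x$ for $x$ under $\op{lam}\,\hat x$, and the induction hypothesis applies.
\item For $\Lambda X.v$, the $b$-th component of $\dn$ applies $\theta_X^b$ under $\op{lam}\,\hat X$. The induction hypothesis applies with $\tau$ extended by $X\mapsto b$.
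\item For $\iota_k(\vec B,\vec v)$, the types of $\vec v$ are true, so $k$ and the values of $\vec B$ form an option. By $(*)$, $\dn_P$ returns $\op{in}_k$ applied to $\im{\vec B}$ and the terms $(\dn_{A_{kj}[\vec B/\vec Y_k]}v_j^\circ)\sigma$. We conclude by the induction hypothesis.
\item For $\delta(n,\ls{\vec z_k.v_k}_k):C$, replace $n^\circ\sigma$ by $(\up_P\im n)\sigma$. Move the resulting $\op{split}$ to the outside by \eqref{perm}, and $\beta$-reduce. The branch $(k,\vec b)$ becomes $(\dn_Cv_k^\circ)\sigma_k$, where $\sigma_k$ is the substitution associated with the extended context and $\tau,\vec Y_k\mapsto\vec b$. By the induction hypothesis this is the image of $v_k$.\qed
\end{itemize}

\section{Proof of Proposition~\ref{complete}}\label{appcomplete}

\subsection{Reasoning under hypotheses}

Let $E$ be a set of equations between terms over a context. We say that $w=w'$ \emph{follows from $E$} if $w$ can be turned into $w'$ by conversions and by replacements of one side of an equation of $E$ by the other. Replacements are made only at positions where no free variable of the equation is bound.

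\begin{lemma}\label{discharge}
Let $t:P$, $E$, $w$ and $w'$ be over $\Delta$. Suppose that for each $k$, in $\Delta$ extended by fresh variables $\vec z_k$, the equation $w=w'$ follows from $E$ and $t=\iota_k(\vec z_k)$. Then it follows from $E$ in $\Delta$.
\end{lemma}
\begin{proof}
Place the $k$-th chain of steps in the $k$-th branch of an elimination of $t$. The uses of $t=\iota_k(\vec z_k)$ become instances of \eqref{rep}. Hence $\delta(t,\ls{\vec z_k.w}_k)=\delta(t,\ls{\vec z_k.w'}_k)$ follows from $E$. By $\eta^+$ the two sides are equivalent to $w$ and $w'$.
\end{proof}

In $\Nf$, all contexts below contain $\ee:\op{EM}$. Each propositional variable $Y$ has a truth value $b$. It comes with a variable $p_Y$, of type $Y$ if $b=1$ and $\neg Y$ if $b=0$, and with the \emph{truth equation} $\ee Y=\iota_b(p_Y)$. In such a context true formulas are derivable and false ones are refutable. This is proved by induction on formulas, using $\top$ and $\bot$ as witnesses and eliminating $\ee Y$ for each eigenvariable $Y$.

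To \emph{open} a term $t:P$ is to eliminate $t$, and then $\ee Y$ for each eigenvariable $Y$. The branches $(k,\vec b)$ that are not options contain a false assumption, and we close them by $\bot$-elimination. One branch remains for each option. In $\Nm$, everything concerning $\ee$ and the $p_Y$ is omitted.

\subsection{Typed codes}

The \emph{atoms} are the names and the codes $\op{out}_{\kappa,i}(g)$. We use them as variables of the second-order system, and say that $\op{out}_{\kappa,i}(g)$ is \emph{issued} by the pair $(g,\kappa)$.

A subcode \emph{occurs} in $m$ if it contains no name bound by an enclosing abstraction of $m$. The code $m$ \emph{requires} $(g,\kappa)$ if an atom issued by this pair occurs in $m$. It is \emph{valid} at $\omega$ if $\omega(g)=\kappa$ for all the pairs it requires. A formula whose free variables are atoms is identified with the code of its image, which determines it.

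A \emph{frame} $\Xi$ is a list of distinct names. Each is declared either as a propositional variable with a truth value, or as a term variable with a true type built on atoms typed over the preceding part of the list. A frame requires what its types require. We define typed codes over $\Xi$, together with their \emph{read-backs} $\overline m$, by simultaneous induction.
\begin{enumerate}
\item The names in $\Xi$ are typed atoms. A term atom of type $A$ is a \emph{neutral code} of type $A$, and is read back as itself.
\item If $m$ is neutral of type $A\imp B$ and $m'$ is a normal code of type $A$, then $\op{app}(m,m')$ is neutral of type $B$, with read-back $\overline m\,\overline{m'}$. If $m$ is neutral of type $\forall X.A$ and $B$ is built on typed atoms, then $\op{app}(m,B)$ is neutral of type $A[B/X]$, with read-back $\overline mB$.
\item If $m$ is neutral of type $P$, with set of options $S$, then $g=S(m)$ is a \emph{typed guard}. For $\kappa=(k,\vec b)\in S$, the atoms $\op{out}_{\kappa,i}(g)$ are typed as the variables $\vec z_k$: they are propositional atoms with values $\vec b$, followed by term atoms with types $\vec A_k$. The \emph{equations} of $(g,\kappa)$ are $\overline m=\iota_k(\ls{\op{out}_{\kappa,i}(g)}_i)$ and the truth equations of these atoms. To open $g$ is to open $\overline m$, using these atoms as bound variables (up to renaming within each branch).
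\item The \emph{normal codes} are the following.
\begin{itemize}
\item Neutral codes of atomic type.
\item $\op{in}_k(\vec B,\vec m)$ of type $P$, where $\vec m$ are normal of types $\vec A_k[\vec B/\vec Y_k]$. It is read back as the corresponding introduction.
\item $\op{nil}$ of type $A\imp B$ with $A$ false. It is read back using a refutation of $A$.
\item $[a]F$ of type $A\imp B$ with $A$ true, where $F$ is a table of type $B$ over $\Xi,a:A$. Its read-back is $\lambda a.\overline F$.
\item $\op{all}\ls{[a]F_b}_b$ of type $\forall a.A$, where $F_b$ is a table of type $A$ over $\Xi,a\mapsto b$. Its read-back is $\Lambda a.\delta(\ee a,\ls{p_a.\overline{F_b}}_b)$, or $\Lambda a.\overline{F_1}$ in $\Nm$.
\end{itemize}
\item In the last two cases, $F$ is a \emph{table of type $B$} if its guards are typed, its values are normal codes of type $B$, and $\omega(g)=\kappa$ whenever $F(\omega)$ requires $(g,\kappa)$ and $g$ contains $a$.
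\end{enumerate}

It remains to define $\overline F$. List the guards that contain $a$ and occur in a guard or a value of $F$, putting each after those that occur in it. Build a tree by opening them in turn. On a given branch, skip a guard if it requires a pair $(g,\kappa)$, with $g$ containing $a$, that was not chosen on that branch. At each leaf put $\overline{F(\omega)}$, where $\omega$ follows the branch and takes the first option elsewhere. By clause 5 and induction on subcodes, every issued atom that contains $a$ and occurs in this value is bound on the branch.

The following properties are checked along the same induction.
\begin{enumerate}
\item[(P1)] A neutral code has only one type, determined by its head and its formula arguments. If it is typed over $\Xi,a$ and does not contain $a$, it is typed over $\Xi$, with the same type and read-back. Consequently guards occurring in typed codes are typed.
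\item[(P2)] The type of a neutral code requires only pairs required by the code or the frame. An issued atom that is free in $\overline m$, or in the type of a free variable of $\overline m$, is issued by a pair required by $m$, by its type or by the frame.
\end{enumerate}
These ensure that the trees satisfy the eigenvariable conditions. Up to $\simeq$, read-backs do not depend on the order of the list. Two admissible orders differ by exchanges of adjacent guards neither of which occurs in the other, and the corresponding openings commute by \eqref{perm}. In particular, read-back commutes with renaming up to $\simeq$.

\subsection{Conversion to the read-back}

Let $\Xi$ be valid at $\omega$. The atoms \emph{available} at $\omega$ are the names in $\Xi$ and the atoms issued by the pairs $(g,\omega(g))$, with $g$ typed and valid at $\omega$. For terms over these atoms, we write $w\simeq_\omega w'$ if $w=w'$ follows from the equations of these pairs and the truth equations of the names.

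\begin{lemma}\label{local}
Let $\Xi,a$ be valid at $\omega$, and let $w,w'$ be terms over $a$ and the atoms available at $\omega$ over $\Xi$. Suppose that $w\simeq_{\omega\lhd_a\omega'}w'$ over $\Xi,a$, for every $\omega'$. Then $w=w'$ follows from the equations of $\simeq_\omega$ over $\Xi$, together with the truth equation of $a$ if there is one.

Similarly, suppose that $\Xi$, $w$ and $w'$ mention no issued atom. If $w\simeq_\omega w'$ for every $\omega$, then $w=w'$ follows from the truth equations of the names alone.
\end{lemma}
\begin{proof}
For each $\omega'$, the chain from $w$ to $w'$ uses the atoms and equations of finitely many guards containing $a$. Close this set under the guards that contain $a$ and occur in its members. The same chain then works for every valuation agreeing with $\omega'$ on this set. By compactness a single finite set of guards, closed in this way, suffices for all $\omega'$. List it as $g_1,\dots,g_r$, each guard coming after those that occur in it.

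We show by downward induction on $i$ that, for every $\omega'$, the valid guards among $g_1,\dots,g_i$ suffice. To pass from $i$ to $i-1$, fix $\omega'$. If $g_i$ is not valid at $\omega\lhd_a\omega'$, there is nothing to do. Otherwise, vary the value of $\omega'$ at $g_i$. This changes neither the validity of $g_1,\dots,g_i$ nor the earlier equations, so we have a chain for each option of $g_i$.

By (P2), the atoms issued by $g_i$ are fresh for $w$, $w'$, and the other variables and equations in use. For a pair $(k,\vec b)$ that is not an option, $w=w'$ holds because $\bot$ is derivable. We can thus apply Lemma~\ref{discharge}, first to the truth equations of the eigenvariables and then to the equation of $g_i$ itself.

At $i=0$ only guards not containing $a$ are left. By (P1) their equations belong to $\simeq_\omega$ over $\Xi$. The second statement is proved in the same way, removing all guards.
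\end{proof}

For a term $v$ over typed atoms, write $v_\omega$ for $\sem{\im v}\rho\,\omega$. Here the image is computed with the truth values of the atoms, and $\rho(\hat z)=z$.

\begin{lemma}\label{readback}
Let $\Xi$ be valid at $\omega$, and let $v:A$ be a normal (respectively neutral) term over the atoms available at $\omega$, containing neither $\ee$ nor any $p_Y$. Then:
\begin{enumerate}
\item[(i)] $v_\omega$ is a normal (respectively neutral) code of type $A$, valid at $\omega$;
\item[(ii)] there is a finite set $Q$ of typed guards valid at $\omega$, such that $v_{\omega''}=v_\omega$ whenever $\omega''$ agrees with $\omega$ on $Q$;
\item[(iii)] $v\simeq_\omega\overline{v_\omega}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on the size of $v$, for all frames and valuations. For variables, applications and introductions $\iota_k$, the claims follow componentwise. For $\lambda x^B.v'$ with $B$ false, the code is $\op{nil}$, and all terms of this type are equivalent.

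\emph{Eliminations.} Let $v=\delta(n,\ls{\vec z_k.v_k}_k)$. By the induction hypothesis $g=S(n_\omega)$ is a typed guard valid at $\omega$, and $n\simeq_\omega\overline{n_\omega}$. Let $\omega(g)=(k,\vec b)$, and let $v'$ be $v_k$ with $\vec z_k$ replaced by the atoms issued by $(g,\omega(g))$. Then $v_\omega=v'_\omega$, and $v\simeq_\omega v'$ by the equation of this pair. Only variables have been substituted, so $v'$ is normal and smaller than $v$. We apply the induction hypothesis to it, and add $g$ to the union of the two sets $Q$.

\emph{Abstractions.} Let $v=\lambda a^B.v'$, with $B$ true and $a$ a fresh name. Then $v_\omega=[a]F$, where $F(\omega')=v'_{\omega\lhd_a\omega'}$. Apply the induction hypothesis over $\Xi,a:B$ at each $\omega\lhd_a\omega'$, and let $Q(\omega')$ be the set it provides.

For (i), let $g$ be a guard of $F$. Two valuations differing only at $g$ give $F$ different values, so $g$ belongs to some $Q(\omega')$. Thus every guard and every value of $F$ is typed, and is valid at some $\omega\lhd_a\omega'$. Hence the pairs required by $[a]F$, which do not contain $a$, are chosen by $\omega$. Clause 5 holds because $F(\omega')$ is valid at $\omega\lhd_a\omega'$.

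For (ii), compactness gives $\omega'_1,\dots,\omega'_r$ such that every $\omega'$ agrees with some $\omega'_j$ on the guards of $Q(\omega'_j)$ that contain $a$. Take for $Q$ the guards in these $r$ sets that do not contain $a$.

For (iii), fix $\omega'$ and evaluate the tree $\overline F$ using the equations at $\omega\lhd_a\omega'$. The guards skipped are exactly those of the list that are not valid there. They lie outside $Q(\omega')$, so changing their options does not change $F(\omega')$. Therefore
$$\overline F\simeq_{\omega\lhd_a\omega'}\overline{F(\omega')}\simeq_{\omega\lhd_a\omega'}v'.$$
By Lemma~\ref{local}, $\overline F=v'$ follows from the equations of $\simeq_\omega$, in which $a$ is not free. Hence $\lambda a.\overline F\simeq_\omega v$.

\emph{Generalizations.} Let $v=\Lambda a.v'$. The same argument applies to each table $F_b$, over $\Xi,a\mapsto b$. It gives (i) and (ii), and shows that $v'=\overline{F_b}$ follows from the equations of $\simeq_\omega$ and $\ee a=\iota_b(p_a)$. Under these equations $\overline{F_b}$ equals $\delta(\ee a,\ls{p_a.\overline{F_b}}_b)$. Lemma~\ref{discharge} removes the truth equation of $a$, and we may then bind $a$.
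\end{proof}

\begin{proof}[Proof of Proposition~\ref{complete}]
Regard the variables of $\Gamma$ as names, and fix $\tau$. If $\tau$ makes $\Gamma$ true, it turns $\Gamma$ into a frame valid at every $\omega$. By Proposition~\ref{invariant} we have $v_\omega=v'_\omega$, so $v\simeq_\omega v'$ by Lemma~\ref{readback}. By Lemma~\ref{local}, $v=v'$ follows from the truth equations for $\tau$. If $\tau$ makes some assumption false, the same holds because $\bot$ is derivable. Lemma~\ref{discharge} removes the truth equations one variable at a time, leaving $\Gamma\vdash v\simeq_cv'$.
\end{proof}

\section{Proof of Proposition~\ref{undec}}\label{appundec}

If $\bot$ is derivable from $\neg C$, then $h:\neg C\vdash\op{tt}\simeq\op{ff}$ by $\eta^+$. Otherwise let $\mathcal T$ be the set of closed formulas derivable from $\neg C$, so that $C\notin\mathcal T$. We use a variant of the standard model of partial equivalence relations (PERs) on $\mathbb N$.

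A propositional variable is interpreted by a pair $(B,R)$, where $B$ is a closed formula and $R$ is a PER which is empty unless $B\in\mathcal T$. A formula denotes the empty PER if its corresponding closed instance is not in $\mathcal T$. Otherwise the usual clauses apply. An implication denotes the PER of indices sending related arguments to related values, and $\forall$ denotes the intersection over all pairs. A positive formula denotes the transitive closure of the relation which relates $\ls{k,\vec a}$ to $\ls{k,\vec a'}$ when the components are related in $\vec A_k$, for some interpretation of $\vec Y_k$.

Terms are interpreted by erasing types. Related environments for a context exist only if all its formulas are in $\mathcal T$, and then so is every formula derivable from it. The extra clause therefore never intervenes in the usual proof of soundness for typing and for $\simeq$. In the case of $\delta$, the PER of the conclusion does not depend on the eigenvariables, so it absorbs the transitive closure.

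Since $C$ denotes the empty PER, every number realizes $\neg C$. Distinct constructors are unrelated, so $h:\neg C\nvdash\op{tt}\simeq\op{ff}$. The case $C=\bot$ gives the model needed for Fact~\ref{canon}.

\medskip
For undecidability we use Lavrov's theorem: the first-order sentences true in all graphs and those false in some finite graph are recursively inseparable \cite{ELTT}. Graphs are symmetric and irreflexive.

Given a finite graph, let $W$ be the poset of its vertices and edges, each edge lying below its endpoints, with a root added below everything. The graph is definable in the lattice $\op{Up}(W)$ of upward closed sets. Vertices are the minimal non-empty elements, and two distinct vertices are adjacent iff they lie below a join-irreducible element other than the top.

For a sentence $\varphi$ about graphs, let $\varphi'$ say: if $\leq$ is a preorder with at least one vertex in this sense, then the graph so defined satisfies $\varphi$. We read equality as mutual $\leq$, and write $\varphi'$ using only $\neg,\wedge,\forall$. If $\varphi$ holds in all graphs, $\varphi'$ is valid. If $\varphi$ fails in a finite graph, $\varphi'$ fails in $\op{Up}(W)$.

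Translate $\varphi'$ by turning its variables into propositional variables and putting
$$(x\leq y)^\flat=((X\imp Y\vee R)\imp Q)\imp Q\qquad\qquad(\neg\psi)^\flat=\psi^\flat\imp Q,$$
with $\wedge$ and $\forall$ unchanged. Let $C=\forall Q.\forall R.\varphi'^{\,\flat}$. If $\varphi'$ is valid, then $C$ is derivable, by the G\"odel-Gentzen translation with $Q$ for absurdity. So $\bot$ is derivable from $\neg C$.

Suppose instead that $\varphi'$ fails in $\op{Up}(W)$. Consider the Kripke frame made of copies $W_0,W_1,\dots$ of $W$, each entirely below the next, with quantifiers ranging over all upward closed sets. This semantics is sound for $\Nf$. Let $r$ be the root of $W_i$. Interpret $Q$ by the nodes strictly above $r$, and $R$ by the later copies.

Then $r$ forces $B\imp Q$ iff it does not force $B$, and it forces $X\imp Y\vee R$ iff $X\cap W_i\subseteq Y\cap W_i$. So $r$ forces $\varphi'^{\,\flat}$ iff $\varphi'$ holds in $\op{Up}(W)$, which it does not. Every node lies below some such root, so $\neg C$ is forced everywhere, and $\bot$ is not derivable from it.

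A decision procedure for the derivability of $\bot$ from $\neg C$ would thus separate the two sets in Lavrov's theorem.\qed

\end{document}
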